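\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem*{Thm*}{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\qand}{\quad\text{and}\quad}

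\title[A local converse theorem over finite local rings]
{A local converse theorem for $\GL(n)$ over finite local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a finite local Frobenius ring which is not a field, such as
$\Z/p^r\Z$ with $r\geq 2$, and let $q$ be the size of its residue field.
We show that a generic representation of $\GL_n(R)$ is determined by its
gamma factors twisted by $\GL_m(R)$ for any one $m<n$ with $q^m>n^2$.
The bound cannot be relaxed for $m=1$, and in general the rank is optimal
up to a factor of about two.
\end{abstract}

\maketitle

\section{Introduction}

The local converse problem asks how large $m$ has to be for the gamma
factors $\gamma(\pi\times\tau,\psi)$, with $\tau$ of rank at most $m$, to
separate the generic representations $\pi$ of $\GL_n$. Over a
non-archimedean local field $F$, Henniart (\cite{Henniart}) showed that
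$m=n-1$ is enough, and Chen (\cite{Chen}) lowered this to $n-2$. The value
$[\frac n2]$ predicted by Jacquet was reached by Chai (\cite{Chai}) and by
Jacquet and Liu (\cite{JL}). Over a finite field $\F_q$ the same value is
due to Nien (\cite{Nien}). Here one can do better when $q$ is large: by
Yun's appendix to the paper of Nien and Zhang (\cite{NZ}), character
twists separate cuspidal representations with a given central character if
$n<\frac{q-1}{2\sqrt q}+1$.

Between $\F_q$ and $F$ lie the rings $\fo/\fp^r$, where $\fo$ is the ring
of integers of $F$ and $\fp$ is its maximal ideal. The regular
representations of $\GL_n(\fo/\fp^r)$ were studied by Hill (\cite{Hill})
and constructed in full generality by Stasinski and Stevens (\cite{SS}).
Patel and Singla (\cite{PS}) proved that they are exactly the generic
representations, and that their Whittaker models are unique. As far as we
know, however, the converse problem has not been solved for any $r\geq2$.

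We treat this problem for every finite local Frobenius ring, a class which
contains the rings $\fo/\fp^r$ as well as rings like
$\F_q[x,y]/(x^2,y^2)$. Our main result is the following.

\begin{Thm*}
Let $R$ be a finite local Frobenius ring which is not a field, with
residue field $\F_q$. Fix $m$ with $1\leq m<n$ and $q^m>n^2$. Two generic
representations $\pi$ and $\pi'$ of $\GL_n(R)$ are isomorphic as soon as
\[
\gamma(\pi\times\tau,\psi)=\gamma(\pi'\times\tau,\psi)
\]
for every generic representation $\tau$ of $\GL_m(R)$.
\end{Thm*}

Nothing is assumed about cuspidality, central characters or the residue
characteristic. The gamma factors are defined by the sum of Bessel
functions which computes them over a finite field (\cite{Nien, Roditty});
see \eqref{E:gamma}. Thus character twists suffice when $q>n^2$, and for
fixed $q$ the rank needed is logarithmic in $n$. In particular, the
analogue of Jacquet's conjecture holds over $R$ whenever $q\geq 11$ or
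$n\geq 18$.

The proof runs as follows. A generic $\pi$ has a characteristic polynomial
$f$ with coefficients in a quotient $R_0$ of $R$, and $\pi$ can be twisted
by the characters $\eta$ of $(R_0[t]/f)^\times$. The gamma factors of rank
$m$ split into pieces indexed by the monic polynomials $h$ of degree $m$,
and we show that the piece attached to $h$ is nonzero when $h$ is prime to
$f$. From this piece we read off $f\bmod h$ and the value $\eta(h)$. By
Weil's bound, these $h$ generate $(R_0[t]/f)^\times$.

The inequality $q^m>n^2$ is close to the truth. Character twists do not
suffice when $q=n^2$, and all the twists of rank at most $m$ together do
not suffice when $q^m\leq n/2$ (Proposition \ref{P:sharp}). We do not
determine the exact threshold between these two ranges. In the last section
we apply the theorem to a family of supercuspidal representations of
$\GL_n(F)$ of positive depth.

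\quad

\begin{center}{\bf Notations}\end{center}

All rings are commutative. We fix a finite local ring $R$ with maximal
ideal $\fm\neq0$ and residue field $k=\F_q$, and a character
$\psi:R\to\C^\times$ whose kernel contains no nonzero ideal. The existence
of $\psi$ is what it means for $R$ to be Frobenius. The pairing
$(A,B)\mapsto\psi(\tr AB)$ on $M_n(R)$ is then perfect, and $\perp$ denotes
orthogonal complements for it. If $I\subseteq R$ is an ideal, then
$I^\perp$ is its annihilator. A bar denotes reduction modulo the maximal
ideal, and two monic polynomials over a local ring are called coprime if
their reductions are.

We write $G_n=\GL_n(R)$. Let $\fb$ and $\fu$ be the upper triangular and
the strictly upper triangular matrices, over whichever ring is at hand.
Put $U_n=1+\fu$, taken over $R$ unless another ring is indicated. Let $e$
be the matrix with $1$'s just below the diagonal and $0$'s elsewhere, and
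put
\[
\psi(u)=\psi(u_{12}+\dots+u_{n-1,n})=\psi\bigl(\tr e(u-1)\bigr)
\qquad(u\in U_n).
\]
The standard column vectors are $e_1,e_2,\dots$. For $1\leq m<n$ we embed
$\GL_m$ in $\GL_n$ by $a\mapsto\diag(a,1_{n-m})$, and we set
\[
w(g)=\begin{pmatrix}0&1_{n-m}\\ g&0\end{pmatrix}\qquad(g\in\GL_m),
\]
so that $w(ga)=w(g)a$. Representations of finite groups are complex and
carry an invariant inner product, linear in the first variable.

\section{The case of finite rings}

\subsection{Hessenberg matrices}
Let $\Lambda$ be a local ring. We put
$\cH(\Lambda)=e+\fb\subseteq M_n(\Lambda)$, and we let $\cH_f(\Lambda)$ be
the set of its elements with characteristic polynomial $f$. The first lemma
is the familiar $\GL_n$ case of Kostant's cross section.

\begin{Lem}\label{L:slice}
For each monic $f\in\Lambda[t]$ of degree $n$, the group $U_n(\Lambda)$
acts simply transitively on $\cH_f(\Lambda)$ by conjugation. The
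centralizer of $X\in\cH_f(\Lambda)$ in $M_n(\Lambda)$ is
$\Lambda[X]\cong\Lambda[t]/f$. An element of $\Lambda[X]$ is determined by
its first column, and also by its last row.
\end{Lem}
\begin{proof}
Conjugation by $U_n(\Lambda)$ preserves $\cH(\Lambda)$. The matrix with
columns $e_1,Xe_1,\dots,X^{n-1}e_1$ lies in $U_n(\Lambda)$ and conjugates
$X$ to the companion matrix of $f$. This gives transitivity and shows that
$e_1$ is a cyclic vector, whence the description of the centralizer. The
row vector $e_n^\top$ is cyclic for the same reason. An element of
$U_n(\Lambda)$ which commutes with $X$ has first column $e_1$, so it equals
$1$.
\end{proof}

Fix $1\leq m<n$. We call $(X,g)\in\cH(\Lambda)\times\GL_m(\Lambda)$ a
\emph{compatible pair} if $w(g)Xw(g)^{-1}\in\cH(\Lambda)$. We denote by
$Y_X$ the upper left $m\times m$ block of $X$, and by $N(\Lambda)$ the
group $\diag(1_m,U_{n-m}(\Lambda))$.

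\begin{Lem}\label{L:pairs}
Let $f,h\in\Lambda[t]$ be monic of degrees $n$ and $m$.
\begin{enumerate}[(1)]
\item Suppose that $f$ and $h$ are coprime, and let $X$ be the matrix of
multiplication by $t$ on $\Lambda[t]/f$ in the basis
\begin{equation}\label{E:basis}
1,\ t,\ \dots,\ t^{m-1},\ h,\ ht,\ \dots,\ ht^{n-m-1}.
\end{equation}
Then $X\in\cH_f(\Lambda)$, the characteristic polynomial of $Y_X$ is $h$,
and $(X,g)$ is compatible for some $g$.
\end{enumerate}
Next let $(X,g)$ be any compatible pair such that $X$ and $Y_X$ have
characteristic polynomials $f$ and $h$.
\begin{enumerate}[(1)]
\setcounter{enumi}{1}
\item The polynomials $f$ and $h$ are coprime, and
$w(g)\in U_n(\Lambda)\,h(X)^{-1}$.
\item If $(X_1,g)$ is compatible, $Y_{X_1}=Y_X$ and
$X_1\in\cH_{f_1}(\Lambda)$, then $f_1\equiv f\bmod h$. The matrices $X_1$
of this kind with $f_1=f$ form the $N(\Lambda)$-orbit of $X$.
\end{enumerate}
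\end{Lem}
\begin{proof}
(1) The polynomials \eqref{E:basis} are monic of degrees $0,\dots,n-1$.
Hence $X\in\cH_f(\Lambda)$, and $Y_X$ is the companion matrix of $h$. Write
$\Lambda[t]/f=M_1\oplus M_2$, where $M_1$ is spanned by the first $m$ basis
vectors and $M_2$ by the others. As $h$ is a unit modulo $f$, the elements
$h,ht,\dots,ht^{n-1}$ also form a basis. Replace the last $m$ of them by
their components in $M_1$. This change of basis lies in $U_n(\Lambda)$, so
the matrix of $t$ in the new basis is in $\cH(\Lambda)$. The new basis
consists of the given basis of $M_2$ followed by a basis of $M_1$, so the
passage to it from \eqref{E:basis} is of the form $w(g)$.

(2) By Lemma \ref{L:slice} we have $w(g)=uc$ with $u\in U_n(\Lambda)$ and
$c\in\Lambda[X]$. Now $X^ie_1=Y_X^ie_1$ for $i<m$, and
$X^me_1=Y_X^me_1+e_{m+1}$. Hence $h(X)e_1=e_{m+1}$. Since
$w(g)e_{m+1}=e_1$, we get $c\,h(X)e_1=e_1$, and so $c\,h(X)=1$.

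(3) Write $Y=Y_X$. In blocks,
\[
X=\begin{pmatrix}Y&B\\ E&D\end{pmatrix}\qand
w(g)Xw(g)^{-1}=\begin{pmatrix}D&Eg^{-1}\\ gB&gYg^{-1}\end{pmatrix}.
\]
Both matrices are in $\cH(\Lambda)$, so $E=e_1e_m^\top$ and
$B=g^{-1}e_1e_{n-m}^\top$. Let $d$ be the characteristic polynomial of $D$.
We have $e_{n-m}^\top(t-D)^{-1}e_1=1/d$, and taking a Schur complement
gives
\[
f=hd-e_m^\top\adj(t-Y)\,g^{-1}e_1 .
\]
The matrix $X_1$ has the same blocks $Y,B,E$ as $X$. Hence
$f_1-f=h(d_1-d)$, where $d_1$ is the characteristic polynomial of its lower
right block. Conjugation by $\diag(1_m,u)\in N(\Lambda)$ fixes $Y,B,E$,
sends $D$ to $uDu^{-1}$, and preserves compatibility. The last assertion
now follows from Lemma \ref{L:slice} in rank $n-m$.
\end{proof}

\subsection{Local factors}
An irreducible representation $\pi$ of $G_n$ is called \emph{generic} if it
has a Whittaker vector, that is, a vector $v\neq0$ with $\pi(u)v=\psi(u)v$
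for all $u\in U_n$. Conjugation by a diagonal matrix shows that $\psi$ may
be replaced by $\psi^{-1}$ in this definition.

Let $\cA_n(\psi)$ be the convolution algebra of functions $\phi$ on $G_n$
with $\phi(ugu')=\psi(u)\phi(g)\psi(u')$ for $u,u'\in U_n$. For
$R=\fo/\fp^r$, the second part of the next proposition is in \cite{PS}. We
prove it for every $R$ by Gelfand's method.

\begin{Prop}\label{P:uniqueness}
\begin{enumerate}[(1)]
\item If $\phi\in\cA_n(\psi)$ and $\phi(g)\neq0$, then
$g\in U_nR[X]^\times$ for some $X\in\cH(R)$.
\item The algebra $\cA_n(\psi)$ is commutative. Hence a Whittaker vector in
a generic representation is unique up to a scalar.
\end{enumerate}
\end{Prop}
\begin{proof}
For $A\in\fu\cap g^{-1}\fu g$ we have $g(1+A)=(1+gAg^{-1})g$. So
$\phi(g)\neq0$ forces $\psi(\tr eA)=\psi(\tr g^{-1}egA)$. In other words,
\[
e-g^{-1}eg\in(\fu\cap g^{-1}\fu g)^\perp=\fb+g^{-1}\fb g .
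\]
Thus there is $X\in\cH(R)$ with $gXg^{-1}\in\cH(R)$. By Lemma
\ref{L:slice}, $g=uc$ with $u\in U_n$ and $c\in R[X]^\times$. This is (1).

Let $\iota$ be transposition about the antidiagonal. It is an
anti-involution which preserves $U_n$, its character $\psi$, and each
$\cH_f(R)$. With $g=uc$ as above, we have $\iota(X)=u_1Xu_1^{-1}$ for some
$u_1\in U_n$, and hence $\iota(c)=u_1cu_1^{-1}$. Therefore
\[
\phi(\iota(g))=\phi\bigl(u_1cu_1^{-1}\iota(u)\bigr)=\psi(u)\phi(c)=\phi(g).
\]
This holds on the support of $\phi$, and so everywhere, because $\iota$ is
an involution. The identity map of $\cA_n(\psi)$ is thus an
anti-automorphism, and (2) follows.
\end{proof}

For generic $\pi$ we choose a Whittaker vector $v$ of norm $1$ and define
the Bessel function
\[
J_\pi(g)=J_{\pi,\psi}(g)=\langle\pi(g)v,v\rangle .
\]
These functions form a basis of $\cA_n(\psi)$. If $\tau$ is a generic
representation of $G_m$ with $m<n$, we put
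\begin{equation}\label{E:gamma}
\gamma(\pi\times\tau,\psi)
=\sum_{g\in U_m\backslash G_m}J_{\pi,\psi}(w(g))\,J_{\tau,\psi^{-1}}(g).
\end{equation}
The function $g\mapsto J_\pi(w(g))$ lies in $\cA_m(\psi)$, and summation
over $U_m\backslash G_m$ puts this space in duality with
$\cA_m(\psi^{-1})$. Hence $\pi$ and $\pi'$ have the same gamma factors
against all generic representations of $G_m$ if and only if
\begin{equation}\label{E:Bessel}
J_\pi(w(g))=J_{\pi'}(w(g))\quad\text{for all }g\in G_m .
\end{equation}

\subsection{Generic representations and their invariants}
We use Clifford theory in the manner of \cite{Hill} and \cite{SS}. Let $I$
be an ideal of $R$ which is maximal subject to $I^2=0$, and put
\[
I'=I^\perp,\qquad R_0=R/I',\qquad V=I'/I .
\]
For $R=\fo/\fp^r$, the ideals $I$ and $I'$ are the images of
$\fp^{r-[r/2]}$ and $\fp^{[r/2]}$. In general, the last nonzero power of
$\fm$ has square zero, so $I\neq0$ and $I\subseteq I'\subseteq\fm$.

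We claim that $\fm I'\subseteq I$. Otherwise, take the largest $j\geq1$
with $\fm^jI'\not\subseteq I$. Then
$(\fm^jI')^2\subseteq(\fm^{j+1}I')I'\subseteq II'=0$. So $I+\fm^jI'$ has
square zero, against the choice of $I$. Hence $V$ is a $k$-vector space,
$I'^2\subseteq I$ and $\fm I'^2=0$. Also $(x,y)\mapsto\psi(xy)$ is a
perfect pairing on $V$.

Consider the normal subgroups
\[
K=K_n=1+M_n(I)\qand K'=K'_n=1+M_n(I')
\]
of $G_n$, and put $U'=U_n\cap K'$. The quotient $K'/K$ is the abelian group
$M_n(k)\otimes V$. The group $K$ is abelian, and its characters are
\[
\psi_X(1+A)=\psi(\tr XA),\qquad X\in M_n(R_0).
\]

Let $\pi$ be generic. We write $\pi_X$ for the $\psi_X$-eigenspace of $K$
in $\pi$, and $v_X$ for the component of $v$ in $\pi_X$. Note that
$\pi(g)\pi_X=\pi_{gXg^{-1}}$. The $X$ with $\pi_X\neq0$ form one conjugacy
class, and we denote their characteristic polynomial by
\[
f_\pi\in R_0[t].
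\]
If $v_X\neq0$, then $\psi_X=\psi$ on $U_n\cap K$, which means that
$X\in\cH(R_0)$. Moreover
\begin{equation}\label{E:components}
\pi(u)v_X=\psi(u)\,v_{uXu^{-1}}\qquad(u\in U_n).
\end{equation}
So, by Lemma \ref{L:slice}, $v_X\neq0$ exactly for
$X\in\cH_{f_\pi}(R_0)$, and then $\|v_X\|^2=|U_n(R_0)|^{-1}$.

Fix a monic $f\in R_0[t]$ of degree $n$ and a monic lift
$\tilde f\in R[t]$. Take $\tilde X\in\cH_{\tilde f}(R)$, with image
$X\in\cH_f(R_0)$. By Lemma \ref{L:slice}, the stabilizer of $\psi_X$ in
$G_n$ is $S_X=R[\tilde X]^\times K'$, and
\[
S_X/K'\cong(R_0[t]/f)^\times .
\]
If $f_\pi=f$, then $\pi_X$ is an irreducible representation of $S_X$ and
$\pi\cong\Ind_{S_X}^{G_n}\pi_X$. For a character $\eta$ of
$(R_0[t]/f)^\times$ we put
\[
\pi^\eta=\Ind_{S_X}^{G_n}(\pi_X\otimes\eta),
\]
which is irreducible by Clifford theory. Finally, let
$Z=1+I'(R[t]/\tilde f)$. We identify it with $R[\tilde X]^\times\cap K'$ by
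$t\mapsto\tilde X$.

\begin{Prop}\label{P:structure}
There are generic representations $\pi$ with $f_\pi=f$, and each of them
has the following properties.
\begin{enumerate}[(1)]
\item The group $Z$ acts on $\pi_X$ by a character $\zeta_\pi$, and $K'$
acts irreducibly on $\pi_X$.
\item The representations $\pi^\eta$ are generic and pairwise
non-isomorphic. They exhaust the generic $\pi'$ with $f_{\pi'}=f$ and
$\zeta_{\pi'}=\zeta_\pi$.
\item When $\pi$ is replaced by $\pi^\eta$, the function
$s\mapsto\langle\pi(s)v_X,v_X\rangle$ on $S_X$ is multiplied by $\eta$.
\end{enumerate}
Neither $\zeta_\pi$ nor $\pi^\eta$ depends on the choice of
$\tilde X\in\cH_{\tilde f}(R)$.
\end{Prop}
\begin{proof}
Since $\psi_X=\psi$ on $U_n\cap K$, the character $\psi_X$ occurs in
$\Ind_{U_n}^{G_n}\psi$. This gives the existence of $\pi$.

Let $\sigma$ be any irreducible representation of $G_n$, and let
$x\in\sigma_X$ transform under $U'$ by $\psi$. Then
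$\sum_{u\in U_n/U'}\psi(u)^{-1}\sigma(u)x$ transforms under $U_n$ by
$\psi$, and by Lemma \ref{L:slice} its component in $\sigma_X$ is $x$. So
$\sigma$ is generic if it has such an $x\neq0$, and in that case $x$ is
unique up to a scalar by Proposition \ref{P:uniqueness}.

The commutator of $1+A$ and $1+B$ in $K'$ is $1+[A,B]$. It acts on $\pi_X$
by the scalar
\[
\omega(A,B)=\psi(\tr X[A,B])=\psi(\tr[X,A]B).
\]
The radical of the pairing $\omega$ on $K'/K=M_n(k)\otimes V$ is
$\fc\otimes V=ZK/K$, where $\fc=k[\bar X]$. Hence the action of $Z$ on
$\pi_X$ commutes with that of $S_X$, and it is by a character $\zeta_\pi$.
By the Stone--von Neumann theorem for finite groups, $K'$ has only one
irreducible representation on which $K$ acts by $\psi_X$ and $Z$ by
$\zeta_\pi$. So $\pi_X$ is a multiple of it. The multiplicity is one,
because the $(U',\psi)$-eigenspace of $\pi_X$ is a line. This proves (1).

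If $f_{\pi'}=f$ and $\zeta_{\pi'}=\zeta_\pi$, then $\pi_X$ and $\pi'_X$ are
extensions to $S_X$ of the same irreducible representation of $K'$. By
Schur's lemma, they differ by a unique character of $S_X/K'$. Conversely,
$\pi_X\otimes\eta$ has the same $(U',\psi)$-eigenline as $\pi_X$. This
gives (2) and (3). The last assertion holds because any two choices of
$\tilde X$ are conjugate under $U_n$.
\end{proof}

\subsection{$\GL(m)$-twist}\label{S:twist}
We keep $f$ and $\tilde f$. Let $h\in R_0[t]$ be monic of degree $m$ and
coprime to $f$, and let $\tilde h\in R[t]$ be a monic lift. Let
$(\tilde X,g_0)$ be the compatible pair attached to $\tilde f$ and
$\tilde h$ by Lemma \ref{L:pairs} (1). We put
\[
w=w(g_0),\qquad c=\tilde h(\tilde X),\qquad Y=Y_X\in M_m(R_0).
\]
By Lemma \ref{L:pairs} (2), $w=u_0c^{-1}$ for some $u_0\in U_n$. For any
generic $\pi$, whatever $f_\pi$ may be, we define
\[
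\Phi_\pi(a)=\frac1{|K_m|}\sum_{b\in K_m}\psi_Y(b)^{-1}J_\pi(w(g_0ab))
\qquad(a\in K'_m).
\]
By \eqref{E:Bessel}, this function is determined by the gamma factors of
$\pi$ of rank $m$.

\begin{Lem}\label{L:Phi}
If $\Phi_\pi$ is not identically zero, then $f_\pi\equiv f\bmod h$. If
$f_\pi=f$, then
\begin{equation}\label{E:Phi}
\Phi_\pi(a)=\kappa\,\langle\pi(c^{-1}a)v_X,v_X\rangle,
\end{equation}
where $\kappa=|N(R_0)|\,\psi(u_0)$.
\end{Lem}
\begin{proof}
An element $b\in K_m$ multiplies $v_{X_1}$ by $\psi_{Y_{X_1}}(b)$. Hence
\[
\Phi_\pi(a)=\sum_{X_1}\langle\pi(wa)v_{X_1},v\rangle,
\]
where $X_1$ runs over the elements of $\cH_{f_\pi}(R_0)$ with $Y_{X_1}=Y$.
As $a\equiv1\bmod I'$, a term can be nonzero only if $(X_1,g_0)$ is
compatible over $R_0$. So the first assertion follows from Lemma
\ref{L:pairs} (3).

If $f_\pi=f$, the same lemma restricts the sum to the $N(R_0)$-orbit of
$X$. For $u\in U_{n-m}$ we have
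\[
wa\diag(1_m,u)=\diag(u,1_m)\,wa,
\]
and $\psi$ takes the same value on the two block diagonal matrices. By
\eqref{E:components}, all the terms are therefore equal to
\[
\langle\pi(wa)v_X,v\rangle=\psi(u_0)\langle\pi(c^{-1}a)v_X,v_X\rangle .
\qedhere
\]
\end{proof}

The next proposition is the main step.

\begin{Prop}\label{P:key}
Let $\pi$ be generic with $f_\pi=f$.
\begin{enumerate}[(1)]
\item The function $\Phi_\pi$ is not identically zero.
\item Let $\pi'$ be generic with $f_{\pi'}=f$ and $\Phi_{\pi'}=\Phi_\pi$.
Then $\zeta_\pi$ and $\zeta_{\pi'}$ agree at $1+\beta/\tilde h$ for every
polynomial $\beta$ of degree less than $m$ with coefficients in $I'$.
\end{enumerate}
\end{Prop}
\begin{proof}
Put $v^*=\pi(c)v_X\in\pi_X$, so that
$\Phi_\pi(a)=\kappa\langle\pi(a)v_X,v^*\rangle$. The vector $v_X$ is an
eigenvector of $U'K$. The vector $v^*$ is an eigenvector of
$cU'c^{-1}=w^{-1}U'w$, with character $x\mapsto\psi(wxw^{-1})$. Neither
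eigencharacter depends on $\pi$. The group $N'=N(R)\cap K'$ lies in both
$U'$ and $w^{-1}U'w$, and it acts on both vectors by $\psi$.

Inside $M_n(k)$, let $\fg$ be the upper left copy of $M_m(k)$, let
$\fn=N(k)-1$, and put
\[
\fd=w^{-1}\fu w+\fg+\fu .
\]
Then $\fd$ consists of the matrices whose lower right block, of size
$\ell=n-m$, is strictly upper triangular. So $\fd$ has codimension
$\ell(\ell+1)/2$.

We claim that the orthogonal complement of $\fn\otimes V$ for $\omega$ is
$(\fd+\fc)\otimes V$. Since $\bar X$ and $w\bar Xw^{-1}$ lie in $\cH(k)$,
the form $\tr\bar X[A,B]$ vanishes on $\fu$ and on $w^{-1}\fu w$. Both
spaces contain $\fn$. Also $\fg$ commutes with $\fn$, and $\fc\otimes V$ is
the radical of $\omega$. So $(\fd+\fc)\otimes V$ is contained in the
complement. The complement has index $|\fn\otimes V|$, because
$\fn\cap\fc=0$ by Lemma \ref{L:slice}. On the other hand, a nonzero
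polynomial in $\bar X$ of degree $i<\ell$ has a nonzero entry in position
$(m+1+i,m+1)$, and so it is not in $\fd$. Hence the codimension of
$\fd+\fc$ is at most
\[
\ell(\ell+1)/2-\ell=\dim\fn .
\]
The claim follows.

(1) As $K'$ acts irreducibly on $\pi_X$, there is $x\in K'$ with
$\langle\pi(x)v_X,v^*\rangle\neq0$. The two vectors here are eigenvectors
of $N'$, so their eigencharacters agree. This says that $x$ is orthogonal
to $\fn\otimes V$. By the claim, and since $K'/K$ is abelian, we can write
\[
x=x_1ax_2,\qquad x_1\in w^{-1}U'w,\quad a\in K'_m,\quad x_2\in U'ZK .
\]
Now $x_1$ acts on $v^*$ by a scalar, and $x_2$ acts on $v_X$ by a scalar.
Hence $\Phi_\pi(a)\neq0$.

(2) For $i<m$ and $j<\ell$, multiplication by $t^i/h$ sends the
$(m+j+1)$-st vector $ht^j$ of \eqref{E:basis} to $t^{i+j}$, which is a
combination of the first $m+j$ vectors. Hence
$\bar X^i\bar h(\bar X)^{-1}\in\fd$. So the class of $z=1+\beta/\tilde h$
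in $K'/K$ lies in $\fd\otimes V$, and we can write
\[
z=x_1a_0x_2,\qquad x_1\in w^{-1}U'w,\quad a_0\in K'_m,\quad x_2\in U'K .
\]
For $a\in K'_m$ we have $za=x_1\cdot a_0a\cdot a^{-1}x_2a$, and
$a^{-1}x_2a\in U'K$. It follows that
\[
\zeta_\pi(z)\,\Phi_\pi(a)=\kappa\langle\pi(za)v_X,v^*\rangle
=\lambda(z,a)\,\Phi_\pi(a_0a),
\]
where $\lambda(z,a)$ is a product of values of the two eigencharacters
above. The same identity holds for $\pi'$, with the same $\lambda(z,a)$. We
conclude by taking $a$ as in (1).
\end{proof}

\subsection{Local Converse Theorem for $\GL_n(R)$}
It remains to see that there are enough polynomials $h$. The use of Weil's
bound in part (3) below follows Chung (\cite{Chung}) and Katz
(\cite{Katz}).

\begin{Lem}\label{L:generation}
Assume that $n\geq2$ and $q^m>n^2$. Let $f\in R_0[t]$ be monic of degree
$n$, and let $\Sigma$ be the set of monic $h\in R_0[t]$ of degree $m$ which
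are coprime to $f$.
\begin{enumerate}[(1)]
\item There are pairwise coprime $h_1,\dots,h_s\in\Sigma$ with $sm\geq n$.
\item The elements $t^i/\bar h$, with $0\leq i<m$ and $h\in\Sigma$, span
$k[t]/\bar f$ over $k$.
\item The image of $\Sigma$ generates $(R_0[t]/f)^\times$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) For $x\in\F_{q^m}$ put $h_x=\prod_{i=0}^{m-1}(t-x^{q^i})\in k[t]$. This
is a power of the minimal polynomial of $x$. So any two of the $h_x$ are
equal or coprime, and each of them comes from at most $m$ values of $x$. At
least $q^m-n\geq n$ values of $x$ satisfy $\bar f(x)\neq0$. We take monic
lifts of the corresponding distinct $h_x$.

(2) Put $H=\bar h_1\cdots\bar h_s$. By partial fractions, the span contains
$p/H$ for every $p\in k[t]$ of degree less than $sm$. These elements fill
up $k[t]/\bar f$, because $sm\geq n$ and $H$ is a unit modulo $\bar f$.

(3) Put $M=R_0[t]/f$, and let $\eta$ be a character of $M^\times$ which is
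trivial on $\Sigma$. Let $j\geq1$ and $h\in\Sigma$, and let $\beta$ have
degree less than $m$ and coefficients in $\fm^jR_0$. Then
$h+\beta\in\Sigma$, so $\eta(1+\beta/h)=1$. By (2), these elements generate
$(1+\fm^jM)/(1+\fm^{j+1}M)$. Hence $\eta$ is trivial on $1+\fm M$, and we
may view it as a Dirichlet character modulo $\bar f$.

Suppose that $\eta\neq1$. Its $L$-function is then a polynomial of degree
at most $n-1$, and by Weil's theorem its inverse roots $\alpha_i$ satisfy
$|\alpha_i|\leq\sqrt q$ (\cite[Chapter 4]{Rosen}). Taking the logarithmic
derivative, we obtain
\[
q^m-n\leq\sum_{x\in\F_{q^m}}\eta(h_x)=-\sum_i\alpha_i^m\leq(n-1)q^{m/2}.
\]
Thus $(q^{m/2}-n)(q^{m/2}+1)\leq0$, contrary to $q^m>n^2$.
\end{proof}

We can now prove the theorem stated in the introduction.

\begin{Thm}\label{T:main}
Let $1\leq m<n$ with $q^m>n^2$, and let $\pi$ and $\pi'$ be generic
representations of $\GL_n(R)$. If
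\[
\gamma(\pi\times\tau,\psi)=\gamma(\pi'\times\tau,\psi)
\]
for every generic representation $\tau$ of $\GL_m(R)$, then
$\pi\cong\pi'$.
\end{Thm}
\begin{proof}
Put $f=f_\pi$, fix a monic lift $\tilde f$, and let $\Sigma$ be as in Lemma
\ref{L:generation}. For each $h\in\Sigma$, the functions $\Phi_\pi$ and
$\Phi_{\pi'}$ of \S\ref{S:twist} are equal by \eqref{E:Bessel}. They are
not identically zero, by Proposition \ref{P:key} (1).

First, Lemma \ref{L:Phi} gives $f_{\pi'}\equiv f\bmod h$ for all
$h\in\Sigma$. The ideals $(h_1),\dots,(h_s)$ of $R_0[t]$ are pairwise
comaximal, so the monic polynomial $h_1\cdots h_s$ divides $f_{\pi'}-f$.
The latter has degree less than $n\leq sm$. Hence $f_{\pi'}=f$.

Next, $\zeta_\pi$ and $\zeta_{\pi'}$ both equal $\psi_X$ on $Z\cap K$. By
Proposition \ref{P:key} (2), they also agree at all the elements
$1+\beta/\tilde h$ with $h\in\Sigma$. By Lemma \ref{L:generation} (2),
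these elements generate
\[
Z/(Z\cap K)\cong(k[t]/\bar f)\otimes V .
\]
Hence $\zeta_{\pi'}=\zeta_\pi$.

By Proposition \ref{P:structure} (2), we now have $\pi'\cong\pi^\eta$ for
some $\eta$. Part (3) of that proposition and \eqref{E:Phi} give
$\Phi_{\pi'}=\eta(h)^{-1}\Phi_\pi$. So $\eta(h)=1$ for every $h\in\Sigma$,
and $\eta=1$ by Lemma \ref{L:generation} (3).
\end{proof}

\subsection{Sharpness}

\begin{Prop}\label{P:sharp}
\begin{enumerate}[(1)]
\item If $q=n^2$, there are non-isomorphic generic representations of
$\GL_n(R)$ with the same gamma factors against all characters of
$R^\times$.
\item If $n\geq2q^m$, there are non-isomorphic generic representations of
$\GL_n(R)$ with the same central character and the same gamma factors
against all generic representations of rank at most $m$.
\end{enumerate}
\end{Prop}
\begin{proof}
Let $\pi$ be generic with $f_\pi=f$, and let $g\in G_m$. Then
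\[
J_\pi(w(g))=\sum_X\langle\pi(w(g))v_X,v\rangle,
\]
where $X$ runs over the elements of $\cH_f(R_0)$ for which $(X,g)$ is
compatible over $R_0$. For such an $X$, Lemma \ref{L:pairs} (2) gives
$w(g)=us$ with $u\in U_n$ and $s\in S_X$. The image of $s$ in
$(R_0[t]/f)^\times$ is $h^{-1}$, for a monic $h$ of degree $m$ coprime to
$f$. The term of $X$ equals $\psi(u)\langle\pi(s)v_X,v_X\rangle$. By
Proposition \ref{P:structure} (3), we see that $\pi$ and $\pi^\eta$ have
the same gamma factors of rank $m$ whenever $\eta$ is trivial on all such
$h$. It is therefore enough to find a suitable $\bar f$ and a nontrivial
character $\eta$ of $(k[t]/\bar f)^\times$.

(1) Take $\bar f=t^n-t$, whose roots form the subfield $\F_n$ of $k$. As
$2(n-1)<q-1$, there is a character $\chi\neq1$ of $k^\times$ which is
trivial on $\{y:y^{2(n-1)}=1\}$. Put
\[
\eta(p)=\chi\Bigl(\prod_{x\in\F_n}p(x)\Bigr).
\]
This character is nontrivial. For $b\in k\smallsetminus\F_n$ we have
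$\eta(t-b)=\chi(y)$ with $y=\pm(b^n-b)$. Since $y^n=-y$, we get
$\eta(t-b)=1$.

(2) The product of all monic irreducible polynomials of degree at most $m$
has degree at most $q+\dots+q^m<n$. Let $\bar f$ be this product multiplied
by the power of $t$ which brings the degree up to $n$. No monic polynomial
of degree between $1$ and $m$ is coprime to $\bar f$, so there is no
condition on $\eta$. Since $t^2$ divides $\bar f$, we may take for $\eta$ a
nontrivial character of $(k[t]/t^2)^\times/k^\times$. Then $\pi$ and
$\pi^\eta$ also have the same central character.
\end{proof}

\section{The non-archimedean case}

Let $F$ be a non-archimedean local field, fix $r\geq2$, and let
$R=\fo/\fp^r$. We take $\psi$ to come from a character of $F$ which is
trivial on $\fp^r$ but not on $\fp^{r-1}$.

Let $\mathcal C_r$ be the set of irreducible supercuspidal representations
of $\GL_n(F)$ which are compactly induced from a representation of
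$F^\times\GL_n(\fo)$ whose restriction to $\GL_n(\fo)$ is inflated from a
generic representation of $\GL_n(R)$. Regular representations are generic
(\cite{PS}), so $\mathcal C_r$ contains the representations of depth $r-1$
that Carayol (\cite{Carayol}) induces from very cuspidal representations of
$F^\times\GL_n(\fo)$.

Let $P$ be the group of invertible matrices with last row $e_n^\top$. We
use the following result of Chen (\cite[Proposition 3.1]{Chen}). Suppose
that two generic representations of $\GL_n(F)$ have the same central
character, and that their gamma factors in the sense of \cite{JPSS} agree
against all generic representations of $\GL_m(F)$. If Whittaker functions
$W$ and $W'$ of the two representations agree on $P(F)$, then
$W(w(g))=W'(w(g))$ for all $g\in\GL_m(F)$. The Whittaker functions to which
we apply this are built as in Pa\v{s}k\=unas and Stevens (\cite{PaSt}).

\begin{Thm}
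Let $1\leq m<n$ with $q^m>n^2$, and let $\Pi,\Pi'\in\mathcal C_r$ have the
same central character. If
\[
\gamma(s,\Pi\times\tau,\psi)=\gamma(s,\Pi'\times\tau,\psi)
\]
for every generic representation $\tau$ of $\GL_m(F)$, then
$\Pi\cong\Pi'$.
\end{Thm}
\begin{proof}
Let $\pi$ and $\pi'$ be the underlying generic representations of
$\GL_n(R)$, and let $\xi$ be the central character. Define
\[
W(uzg)=\psi(u)\,\xi(z)\,J_\pi(g)
\qquad(u\in U_n(F),\ z\in F^\times,\ g\in\GL_n(\fo)),
\]
and let $W$ vanish elsewhere. This is well defined, because
$U_n(F)\cap F^\times\GL_n(\fo)=U_n(\fo)$. The right translates of $W$ under
$F^\times\GL_n(\fo)$ span a copy of the representation from which $\Pi$ is
induced. By Frobenius reciprocity, $W$ lies in the Whittaker model of
$\Pi$. Define $W'$ from $\pi'$ in the same way.

Suppose that $p\in P(R)$ and $J_\pi(p)\neq0$. By Proposition
\ref{P:uniqueness} (1), $p=uc$ with $u\in U_n$ and $c\in R[X]$ for some
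$X\in\cH(R)$. The last row of $c$ is $e_n^\top$, so $c=1$ by Lemma
\ref{L:slice}, and $J_\pi(p)=\psi(p)$. Hence $J_\pi=J_{\pi'}$ on $P(R)$.
Since
\[
P(F)\cap U_n(F)F^\times\GL_n(\fo)=U_n(F)P(\fo),
\]
the functions $W$ and $W'$ agree on $P(F)$. Chen's result, applied to
$g\in\GL_m(\fo)$, now gives \eqref{E:Bessel}. So $\pi\cong\pi'$ by Theorem
\ref{T:main}, and therefore $\Pi\cong\Pi'$.
\end{proof}

\end{document}
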